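\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sH{{\mathcal H}}
\newcommand\sI{{\mathcal I}}
\newcommand\sK{{\mathcal K}}
\newcommand\sO{{\mathcal O}}
\newcommand\bC{{\mathbb C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Ample normal bundles and a short proof of the generic Hartshorne conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $X$ and $Y$ be submanifolds of a complex projective manifold $Z$. The following problem goes back to Hartshorne [Ha70, III.4.5].

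\begin{conjecture} Suppose that the normal bundles $N_X$ and $N_Y$ are ample and that $\dim X+\dim Y\geq\dim Z$. Then $X$ meets $Y$.
\end{conjecture}

Peternell [Pe09] showed that this is true when $X$ passes through a very general point. Following him, we write
$$ VG_d(Z)\subset Z $$
for the set of points $z$ such that every irreducible $d$-dimensional subvariety through $z$ has a multiple which belongs to a family of cycles covering $Z$. We give a direct proof of his theorem [Pe09, 1.2, 3.6], in the following stronger form.

\begin{theorem} Let $m=\dim X$. Assume that $m+\dim Y\geq\dim Z$ and that $N_Y$ is ample. Then $X\cap Y\neq\emptyset$ in each of the following cases:
\begin{enumerate}
\item $N_X$ is ample and $X\cap VG_{m-1}(Z)\neq\emptyset$;
\item $X\cap VG_m(Z)\neq\emptyset$.
\end{enumerate}
In particular, $X$ meets $Y$ whenever $X\not\subset\Sigma$, where $\Sigma$ is a countable union of proper subvarieties which depends only on $Z$.
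\end{theorem}

In [Pe09], part (1) requires $N_Y$ to be positive in the sense of Griffiths. It is deduced there from an analytic criterion of Barlet, while (2) is deduced from a positivity theorem of Fulton and Lazarsfeld. These two results carry all the difficulty, and we use neither of them.

Instead, both parts come from one dimension count. Suppose $X\cap Y=\emptyset$, and let $d=m-1$ resp.\ $d=m$. A $d$-cycle travelling from $X$ to $Y$ sweeps out a variety $V$ of dimension $d+1$. For a suitable sheaf on $V$ we look at $H^d$ of its restrictions to the infinitesimal neighborhoods of $X$.
\begin{itemize}
\item These groups become arbitrarily large, because the cycle moves.
\item All their classes extend to $V\setminus Y$, because $V\setminus Y$ is not compact.
\item The classes which extend form spaces of bounded dimension, by ampleness.
\end{itemize}
The tools are Serre vanishing, Serre duality and the description of local cohomology by Ext groups. Section 2 discusses earlier work. The proof occupies sections 3 and 4, and includes proofs of the two classical lemmas on which it rests.

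\section{Earlier work on the generic Hartshorne Conjecture}

For the rest of the paper the setting is as follows.
\vskip .2cm \noindent
{\it $Z$ is a connected complex projective manifold of dimension $n$, and $X,Y\subset Z$ are connected closed submanifolds with $\dim X=m$, $\dim Y=k$ and $m+k\geq n$.}
\vskip .2cm \noindent
We recall, for comparison only, the two criteria used in [Pe09], where one first reduces to $m+k=n$. The first is Barlet's; see [Ba87], [BPS90], [BDM94] and [Ba99].

\begin{theorem} Let $N_X$ be ample and $N_Y$ Griffiths-positive. If an irreducible family of $(m-1)$-cycles in $Z$ has one member inside $X$ and one member meeting $Y$, then $X\cap Y\neq\emptyset$.
\end{theorem}

Griffiths positivity serves to make $Z\setminus Y$ convex in the sense of Andreotti--Grauert. One then obtains holomorphic functions on the cycle space by integrating cohomology classes over cycles, a method which originates with Andreotti and Norguet [AN67]. For classes with poles along $Y$ it was developed by Barlet and Magn\'usson, see [BM04]. The idea of playing the many classes of degree $m-1$ on $Z\setminus Y$ against a finiteness theorem near $X$ is Barlet's, and we keep it. What is new here is that the convexity and the function theory on the cycle space are replaced by two exact sequences.

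To our knowledge (2.1) was not known in general for $N_Y$ merely ample. This is a real difference: Liu and Wan [LW26, Theorem 1.2], adapting the counterexample of Du and Xie to Griffiths' conjecture, construct a surface with ample normal bundle in a fourfold whose complement is not $2$-convex.

The second criterion is due to Fulton and Lazarsfeld [FL82].

\begin{theorem} Let $N_Y$ be ample and $m+k=n$. If some effective cycle numerically equivalent to $X$ meets $Y$, then so does $X$.
\end{theorem}

Its proof uses excess intersection theory and the positivity of cones in ample vector bundles [FL83], which in turn depends on the hard Lefschetz theorem. Theorem 1.2 needs only the case of a deformation of a multiple of $X$, and only this case is reproved below.

\section{Two classical lemmas}

\begin{notation} All sheaves and cohomology groups are algebraic. If $W\subset Z$ is a submanifold with ideal sheaf $\sI_W$, then $W_r$ is the subscheme defined by $\sI_W^r$, and
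$$ H^i(W_r,\sF)=H^i(Z,\sF/\sI_W^r\sF) $$
for $\sF$ coherent on $Z$. An irreducible projective variety $V$ of dimension $e$ has a dualizing sheaf $\omega_V$ [Ha77, III.7.5]. It is torsion free of rank one, and
$$ H^e(V,\sF)^*\simeq\Hom(\sF,\omega_V) $$
for all coherent sheaves $\sF$ on $V$, whatever the singularities of $V$.
\end{notation}

Ampleness enters only through the first lemma, which is due to Hartshorne [Ha68, \S5].

\begin{lemma} Let $W\subset Z$ be a submanifold of dimension $w$ with ample normal bundle $N$.
\begin{enumerate}
\item If $\sE$ is locally free on $Z$ and $i<w$, then $h^i(W_r,\sE)$ is bounded independently of $r$.
\item If $\sF$ is coherent on $Z$ and $i\geq n-w$, then $H^i(Z\setminus W,\sF)$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof} (1) The kernel of $H^i(W_{r+1},\sE)\to H^i(W_r,\sE)$ is a quotient of
$$ H^i(W,\Sym^rN^*\otimes\sE)\simeq H^{w-i}(W,\Sym^rN\otimes\sE^*\otimes\omega_W)^*. $$
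This vanishes for large $r$, since $N$ is ample and $w-i>0$. So $h^i(W_r,\sE)$ is eventually non-increasing.

(2) For $\sE$ locally free we have the exact sequence
$$ H^i(Z,\sE)\to H^i(Z\setminus W,\sE)\to H^{i+1}_W(Z,\sE)=\varinjlim_r\Ext^{i+1}(\sO_{W_r},\sE); $$
see [Gr67, 2.8] for the equality. By Serre duality on $Z$, the $r$-th Ext group is dual to $H^{n-i-1}(W_r,\sE^*\otimes\omega_Z)$. As $n-i-1<w$, these spaces have bounded dimension by (1). Hence the limit is finite dimensional, and so is $H^i(Z\setminus W,\sE)$. For arbitrary $\sF$, choose an exact sequence $0\to\sK\to\sE\to\sF\to0$ with $\sE$ locally free and use descending induction on $i$, all groups being zero for $i>n$.
\end{proof}

The second lemma is Lichtenbaum's theorem; see [Gr67], [Kl67].

\begin{lemma} Let $V$ be an irreducible projective variety of dimension $e$ and $A\subsetneq V$ a non-empty closed subset. Then $H^e(V\setminus A,\sF)=0$ for every coherent sheaf $\sF$ on $V$.
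\end{lemma}

\begin{proof} After blowing up $A$ and pulling back $\sF$, we may assume that $A$ is the support of an effective Cartier divisor $E\neq0$. The inclusion of $V\setminus A$ in $V$ is then affine, so
$$ H^e(V\setminus A,\sF)=\varinjlim_j H^e(V,\sF(jE)). $$
The $j$-th term is dual to $H^0(V,\sH(-jE))$, where $\sH={\mathcal H}om(\sF,\omega_V)$ is torsion free. These spaces form a decreasing chain in the finite dimensional space $H^0(V,\sH)$. A section lying in all of them has zero germ at the points of $A$ by Krull's intersection theorem, and is therefore zero. So the terms vanish for large $j$.
\end{proof}

\section{Moving cycles and very general points}

\begin{notation} A {\it family} $(D_t)_{t\in T}$ of effective $d$-cycles in $Z$ is given by an irreducible closed subvariety $T$ of the Chow variety of $Z$. Its {\it graph} is the closed set of pairs $(t,z)\in T\times Z$ with $z$ in the support of $D_t$. The family {\it covers} $Z$ if the graph maps onto $Z$. We use two basic facts [Ko96, I.3]. The Chow variety has countably many irreducible components, all projective. If a family is pulled back to a smooth connected curve, then each irreducible component of its graph has dimension $d+1$ and dominates the curve.
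\end{notation}

The following statement takes the place of both (2.1) and (2.2).

\begin{proposition} Let $N_Y$ be ample. Let $(D_t)$ be a family of $d$-cycles with one member supported in $X$ and one member meeting $Y$. Suppose that
\begin{enumerate}
\item $d=m-1$ and $N_X$ is ample, or
\item $d=m$.
\end{enumerate}
Then $X\cap Y\neq\emptyset$.
\end{proposition}

\begin{proof} Assume to the contrary that $X$ lies in $U=Z\setminus Y$, and put $\sI=\sI_X$.

Join the two given members by an irreducible curve in the parameter space, and pull the family back to the normalization $B$ of this curve. Let $0\in B$ correspond to the member supported in $X$. Choose an irreducible component $S\subset B\times Z$ of the graph which meets $B\times Y$. Denote the projections by
$$ q:S\to B,\qquad p:S\to V:=p(S)\subset Z. $$
The map $p$ embeds the $d$-dimensional set $q^{-1}(0)$ into $X$. The irreducible variety $V$ also contains a point of $Y$, so $V\not\subset X$. Hence $\dim V=d+1$, and $p$ is generically finite.

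Fix an ample line bundle $\sO_Z(1)$. For large $a$, the non-zero coherent sheaf ${\mathcal H}om(p_*\sO_S,\omega_V)(a)$ has a non-zero section, that is, there is a non-zero map
$$ \tau:\sG\to\omega_V,\qquad\text{where }\ \sG=(p_*\sO_S)(-a). $$
We regard $\sG$ also as a sheaf on $Z$, and estimate $h^d(X_r,\sG)$ in two ways.

\vskip .2cm \noindent
(A) {\it The numbers $h^d(X_r,\sG)$ are unbounded.}

Take a non-constant rational function on $B$ whose only pole is $0$, and let $\varphi\in\bC(S)$ be its pull-back. Since $p$ maps $q^{-1}(0)$ into $X$, there is $c>0$ with $\varphi\cdot\sI^c\sO_S\subset\sO_S$. Thus for $r=cl$, multiplication by each of $1,\varphi,\dots,\varphi^l$ sends $\sI^r\sG$ into $\sG$, and we obtain maps
$$ \tau\circ\varphi^j:\sI^r\sG\to\omega_V,\qquad 0\leq j\leq l. $$
These are linearly independent. Indeed, at the generic point of $V$ the sheaves $\sI^r\sG$ and $\sG$ have the same stalk, a one-dimensional vector space over $\bC(S)$. A non-zero polynomial in $\varphi$ acts bijectively on this stalk, and $\tau$ is non-zero on it because $\omega_V$ is torsion free.

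By duality, $h^{d+1}(V,\sI^r\sG)>l$. The sequence
$$ 0\to\sI^r\sG\to\sG\to\sG/\sI^r\sG\to0 \eqno(*) $$
now gives $h^d(X_r,\sG)>l-h^{d+1}(V,\sG)$, and $l$ is arbitrary.

\vskip .2cm \noindent
(B) {\it The numbers $h^d(X_r,\sG)$ are bounded.}

Choose an exact sequence $0\to\sK\to\sE\to\sG\to0$ on $Z$ with $\sE$ locally free. We restrict this sequence and $(*)$ to $U$. Since $X\subset U$, we get a commutative square
$$
\begin{CD}
H^d(U,\sE) @>{\alpha}>> H^d(U,\sG)\\
@VVV @VV{\beta_r}V\\
H^d(X_r,\sE) @>>> H^d(X_r,\sG).
\end{CD}
$$
The cokernel of $\beta_r$ embeds into $H^{d+1}(V\setminus Y,\sI^r\sG)$. This group is zero by (3.3), because $V$ meets $Y$. So $\beta_r$ is onto. The cokernel of $\alpha$ embeds into $H^{d+1}(U,\sK)$. Therefore
$$ h^d(X_r,\sG)\leq h^{d+1}(U,\sK)+\operatorname{rank}(\beta_r\circ\alpha). $$
The first summand does not depend on $r$, and it is finite by (3.2)(2) for $Y$, as $d+1\geq m\geq n-k$. It remains to bound the rank. In case (1) it is at most $h^{m-1}(X_r,\sE)$, which is bounded by (3.2)(1) for $X$. In case (2) it is at most $h^m(U,\sE)$, which is finite by (3.2)(2) for $Y$.

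\vskip .2cm \noindent
Since (A) and (B) contradict each other, $X$ meets $Y$.
\end{proof}

The passage to very general points is now the same as in [Pe09, 3.5, 3.6].

\begin{proof}[Proof of Theorem 1.2] If $m=0$, then $Y=Z$; so let $m\geq1$. In case (1), let $D\subset X$ be an irreducible divisor through a point of $X\cap VG_{m-1}(Z)$. In case (2), let $D=X$. Either way a multiple of $D$ belongs to a family covering $Z$. Some member of this family meets $Y$, and (4.2) applies.

For the last assertion, consider those irreducible components of the Chow variety whose families do not cover $Z$. Each sweeps out a proper closed subset of $Z$; let $\Sigma$ be the union of these countably many subsets. If $X\not\subset\Sigma$, then any component containing the cycle $X$ covers $Z$, and we conclude by (4.2)(2).
\end{proof}

\begin{remark} Only one cycle $D$ has to move. In case (2) it is $X$ itself. In case (1) we may take a point if $m=1$, and otherwise a smooth ample divisor of $X$ through the given point; then $N_{D/Z}$ is an extension of ample bundles, hence ample. So the proof also gives the variants in [Pe09] where $VG_d(Z)$ is defined using only smooth subvarieties or, if $N_X$ is ample, only subvarieties with ample normal bundle.
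\end{remark}

\end{document}
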